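# Rates, Forks, and Regularity in Unary Arthur–Merlin Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-way finite automata with both nondeterministic and random moves are Arthur–Merlin games with a finite-state verifier. Over two letters they accept non-regular languages with bounded error. Condon, Hellerstein, Pottle and Wigderson asked whether this can also happen over one letter. We prove that it cannot, with no restriction on the running time or the transition probabilities. More precisely, for every $\delta>0$ there is an $N$ such that the optimal acceptance probabilities of $a^n$ and $a^{n+N}$ differ by at most $\delta$ for all large $n$.

## 1 Introduction

A two-way probabilistic finite automaton (2PFA) moves its head over the input according to coin tosses. It has bounded error if a gap separates the acceptance probabilities of members and non-members of its language. Freivalds [7] found that such an automaton can accept $\{a^nb^n \mid n\ge0\}$, and Dwork and Stockmeyer [4] showed that non-regular languages require expected time $2^{n^{\Omega(1)}}$ infinitely often. Over one letter the situation is different: Kaņeps [9] proved that bounded-error 2PFA accept only regular unary languages, whatever their running time.

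Adding nondeterministic moves gives the 2NPFA. These are the interactive proof systems with a finite-state verifier and public coins introduced in [5]. They are strictly more expressive than 2PFA. If the coins are hidden from the prover, one even obtains all languages decidable in time $2^{O(n)}$ [5], including non-regular unary ones.

Condon, Hellerstein, Pottle and Wigderson [3] proved that a language is regular if it has a one-way automaton of this kind, or if both it and its complement have polynomial-time 2NPFA. They asked whether the theorem of Kaņeps extends to 2NPFA, and the question is still listed as open in [10].

In this paper we show that it does. The difficulty is that optimal strategies in systems with a counter need not be periodic [2]. The optimal acceptance probabilities need not even converge along any arithmetic progression (Example 14).

Our plan resembles that of Löding and Pirogov [12], who prove regularity for finitely ambiguous probabilistic Büchi automata with a threshold, extending [6]. In their argument the acceptance probability is carried by boundedly many runs that eventually stop forking. Above a cut-off, probabilities come from a finite set and are tracked exactly, and below it only positivity matters.

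We use none of their lemmas, and we assume no bound on ambiguity. Instead, we derive an analogous bound from optimality. We place each configuration in the plane according to its head position and the logarithm of its expected number of visits. The part of the computation to which the acceptance probability is sensitive then runs along lines with slopes from a finite set, and these lines fork at boundedly many points. This picture can be dilated by inserting a bounded number of cells. The rest of the computation only has to keep its pattern of positive probabilities.

Some ingredients are classical. Lemma 1 is a perturbation bound of the kind used in [4, 8], and Lemma 3 uses the crossing tables of Shepherdson [14]. Comparing a solution with its translates is the idea of the sliding method [1].

Section 2 fixes notation. Section 3 describes optimal strategies locally, and Section 4 bounds the number of forks. Regularity is derived in Section 5, and Section 6 concludes.

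## 2 Preliminaries

A unary *2NPFA* has a finite state set $Q$. For each state and scanned symbol it has a finite nonempty set of *actions*. An action is a probability distribution, with arbitrary real probabilities, over accepting, rejecting, and pairs of a next state and a head move in $\{-1,0,1\}$. The player Merlin chooses the actions, knowing the whole history.

The tape has cells $0,\dots,n$, with endmarkers in cells $0$ and $n$. We write $\mathrm{val}(n)$ for the supremum of the acceptance probability on this tape, that is, on $a^{n-1}$. The automaton accepts $L$ with *bounded error* if there are $\alpha<\beta$ such that members of $L$ have value at least $\beta$ and all other words have value at most $\alpha$.

Without changing values, we assume that the initial state is never re-entered and that the automaton starts and halts only in cell $0$. We also let Merlin give up in any state, whereupon the head walks to cell $0$ and rejects. Let $\rho$ be the least positive transition probability. Constants $C$ depend only on the automaton and on their subscripts, and may change from line to line.

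A *node* is a configuration $x=(q,j)$. Its *column* is $\mathrm{col}(x)=j$, and $x+s=(q,j+s)$. The initial node is $x_0$, and column $0$ also contains the two *terminal* nodes. Let $v(x)$ be the value from $x$.

Merlin has a strategy that depends only on the current node and is optimal from every node [13]. Letting it give up at nodes of value $0$, we obtain an optimal strategy $\sigma$ that halts almost surely from every node. Let $P$ be its transition matrix, and let $f(x)$ be the expected number of visits to $x$ from $x_0$. Edges and paths refer to the positive entries of $P$.

A node is *visited* if $f(x)>0$, and then $|\log f(x)|\le Cn$. Every edge $x\to y$ satisfies $f(y)\ge f(x)P(x,y)\ge\rho f(x)$. For a function $g$ we put $\Delta g=g-Pg$ on non-terminal nodes. Then $\Delta v=0$, and

$$\sum_x f(x)\Delta g(x)=g(x_0)-\mathbb E[g(\text{terminal node reached})].\tag{1}$$

The next two lemmas hold for all finite absorbing chains whose initial node is not re-entered. The proofs for this section are in the appendix.

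**Lemma 1.** *Suppose that two chains differ in at most $k$ rows, and that corresponding entries are within a factor $\kappa$. Then their expected numbers of visits are within a factor $\kappa^{2k}$.*

For $x\ne y$, let $F(x,y)$ be the expected number of visits to $x$ after which $y$ is hit before $x$ is visited again. Then $F(x,y)\le f(y)$. If a simple path of length $k$ leads from $x$ to $y$, then $F(x,y)\ge\rho^kf(x)$.

**Lemma 2.** *If $|g(t)-g(x_0)|\le B$ for all terminal nodes $t$, then*
$$F(x,y)\,|g(y)-g(x)|\le B+\sum f|\Delta g|.$$

A *window* is an interval of inner columns. Its *border nodes* are the nodes in the two adjacent columns. To *contract* a window means to observe the chain only outside it. This preserves $f$ there and changes only the rows of border nodes. We denote the new entries by $\bar P(a,b)$.

**Lemma 3 (Changing the length).** *There is a $p_0$ such that for all $d\ge1$ and $t\in dp_0\mathbb Z$ there is a $W$ with the following property. The length of any window of $W$ columns can be changed by $t$, by deleting or repeating blocks of columns of $\sigma$ whose lengths are divisible by $d$, in such a way that:*

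1. *A border node reaches a node inside the new window iff it reaches the original of that node inside the old window.*
2. *The new strategy halts almost surely. Visit counts outside the window change by a factor of at most $C_{d,t}$, and so do the entries $\bar P$ of any larger window.*

## 3 Rates of optimal strategies

### 3.1 Shifting a strategy

Write $T^sg(x)=g(x+s)$ and $D_s=T^sv-v$. The next lemma is where optimality is used.

**Lemma 4.** *There is a $p_1$ such that, for every $s\in p_1\mathbb Z$, on the nodes at distance at least $C_s$ from both ends,*
$$\Delta T^sv\ge0,\qquad \sum f\,\Delta T^sv\le C_s,\qquad f|D_s|\le C_s .$$

*Proof.* Let $s\in p_0\mathbb Z$. Using Lemma 3, change the length by $s$ near the left end and by $-s$ near the right end. This gives a strategy $\sigma^s$ on the same tape. Away from the ends it plays $\sigma(x)$ at $x+s$, and its visit counts satisfy $f^s(x+s)\ge f(x)/C_s$.

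Let $\Delta^s$ be the operator $\Delta$ of $\sigma^s$. No action increases the value, so $\Delta^sv\ge0$, and (1) gives $\sum f^s\Delta^sv\le1$. Since $\Delta^sv(x+s)=\Delta T^sv(x)$, the first two claims follow.

As $\sigma$ halts, some simple path from $x$ reaches a column at distance $|Q|p_0$. Stopped there, it has bounded length. By the pigeonhole principle it contains two nodes $y$ and $y+d$ with $d/p_0\in\{\pm1,\dots,\pm|Q|\}$.

By Lemma 2 for $\sigma^s$, the function $v$ varies by at most $C_s/f(x)$ on the translate of this path by $s$. Using the translates by $s$ and $s+d$, we see that
$$v(x+s),\quad v(y+s),\quad v(y+d+s),\quad v(x+d+s)$$
are within $C_s/f(x)$ of each other. Summing over multiples of $d$ gives the last claim for $p_1=p_0|Q|!$. ∎

### 3.2 Calm columns

From now on we fix a non-principal ultrafilter on the lengths $n$. Nodes and columns may depend on $n$, and all limits and asymptotic notation refer to this ultrafilter. In particular, the actions of $\sigma$ at any fixed offset from a given column can be treated as constant. The constants $C$ do not depend on the ultrafilter.

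Let $D^k$ be the vector of all $D_s$ with $s\in p_1\mathbb Z$ and $|s|\le kp_1$. With the Euclidean norm, define
$$\mathrm{err}_k=f\cdot\big(\|\Delta D^k\|+P\|D^k\|-\|PD^k\|\big)\ge0 .$$

Away from the ends, $\sum\mathrm{err}_k\le C_k$. For the first term this is Lemma 4. For the rest, apply (1) to the function that equals $\|D^k\|$ away from the ends and $0$ elsewhere. The terms at the edge of this region are bounded by Lemma 4, so $\sum f(P\|D^k\|-\|D^k\|)\le C_k$. Finally, $\|PD^k\|\ge\|D^k\|-\|\Delta D^k\|$.

A column $j$ is *calm* if $0<\lim j/n<1$ and $\lim\mathrm{err}_k(x)=0$ for every $k$ and every node $x$ at a fixed offset from $j$. A *calm node* is a visited node in a calm column.

For each $k$, only boundedly many columns are within distance $k$ of a node with $\max_{i\le k}\mathrm{err}_i>1/k$. A diagonal choice therefore gives:

$(\ast)$ Let $\delta>0$. Every set of columns in $[\delta n,(1-\delta)n]$ whose size tends to infinity contains a calm column.

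Thus every $\xi\in(0,1)$ equals $\lim j/n$ for some calm $j$. Moreover, a limit identity that holds at all calm nodes holds up to any fixed error at all but $o(n)$ visited nodes.

Given a calm node $x$, and a node $y$ reachable from it by a path of fixed length, put
$$\hat D_s(y)=\lim f(x)D_s(y),\qquad \hat D(y)=(\hat D_s(y))_{s\in p_1\mathbb Z}.$$
These limits are finite by Lemma 4.

**Lemma 5 (Finitely many rates).** *There are a multiple $p$ of $p_1$ and a finite set $\Lambda\subset(0,\infty)$ containing $1$, both depending only on the automaton, such that every calm node $x$ satisfies the following.*

1. *At each $y$ as above, $\hat D(y)=P\hat D(y)$, and the nonzero vectors $\hat D$ at the successors of $y$ are positive multiples of each other.*
2. *If $\hat D(x)\neq0$, a simple path of length at most $C$ leads from $x$ through a node $y$ to a node $y+d$, where $0\ne d\in p\mathbb Z$ and $\hat D(y)=\zeta\hat D(x)$ with $\zeta\ge1$.*
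3. *For some real $\gamma$, either $\hat D_s(x)=\gamma s$ for all $s\in p\mathbb Z$, or there is a $\lambda\in\Lambda$ with $\hat D_s(x)=\gamma(\lambda^s-1)$ for all $s\in p\mathbb Z$.*

*Proof.* (1.) This follows from calmness and the equality case of the triangle inequality.

(2.) Let $G$ be the set of nodes reachable from $x$ through nodes with $\hat D\ne0$. By (1.), $\hat D(y)=\zeta(y)\hat D(x)$ on $G$, where $\zeta>0$ and
$$\zeta(y)=\sum_{y'\in G}P(y,y')\zeta(y').$$

From each node of $G$, paths with nondecreasing $\zeta$ lead arbitrarily far. Otherwise they reach only finitely many nodes. Those among them with maximal $\zeta$ would be closed under successors, contradicting that $\sigma$ halts. Put $p=p_1|Q|!$. The pigeonhole argument of Lemma 4, applied to such a path with spacing $p$, gives (2.).

(3.) We may assume $\hat D(x)\ne0$. The same argument with spacing $p_1$ gives $y,y+d\in G$, where $d\in p_1\mathbb Z$ divides $p$. Define $\lambda>0$ by $\lambda^d=\zeta(y+d)/\zeta(y)$. From $D_s(y+d)=D_{s+d}(y)-D_d(y)$ we get
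$$\hat D_{s+d}(x)=\lambda^d\hat D_s(x)+\hat D_d(x).$$
Solving this recurrence gives one of the two stated forms.

It remains to confine $\lambda$ to a finite set when $\gamma\ne0$ and $\lambda\ne1$. For $y\in G$ and $s\in p\mathbb Z$ we have
$$\lim f(x)D_p(y+s)=\lambda^s\hat D_p(y)\ne0.$$
Call the pair of state and offset modulo $p$ the *class* of a node. Then a successor of a node of $G$ lies in $G$ iff its class meets $G$. Also $\zeta(y)=\lambda^{i}\bar\zeta(c)$, where $i$ is the offset of $y$ and $c$ is its class.

Each action used at a node of $G$ gives a linear equation for $\bar\zeta$, whose coefficients are probabilities multiplied by $\lambda^{\text{head move}}$. Averaging over the distinct actions used in each class yields $\bar\zeta=M(\lambda)\bar\zeta$. Only finitely many matrix functions $M$ can arise.

Restrict $M$ to a bottom strongly connected component. It has a positive eigenvector, so its spectral radius at $\lambda$ is $1$. Since paths in $G$ lead arbitrarily far, the component has a cycle with nonzero total head move. Its spectral radius is therefore an unbounded function of $\log\lambda$.

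This function is analytic, being a simple eigenvalue. It is also convex, because a nonnegative matrix with log-convex entries has a log-convex spectral radius [11]. Hence it takes the value $1$ at most twice. ∎

### 3.3 Separating the rates

For $\lambda\in\Lambda\setminus\{1\}$, choose a polynomial $\Pi_\lambda$ that equals $1$ at $\lambda^p$, vanishes at $\mu^p$ for all other $\mu\in\Lambda$, and has a double zero at $1$. Put $v_\lambda=\Pi_\lambda(T^p)v$, except that $v_\lambda=0$ within a sufficiently large constant distance of the ends. Further, let
$$v_1=v-\sum_{\lambda\ne1}v_\lambda,\qquad w=(T^pv_1-v_1)/p .$$

Away from the ends, $w$ and the $v_\lambda$ with $\lambda\ne1$ are fixed linear combinations of the $D_s$. Lemmas 4 and 2 give

$$f|v_\lambda|\le C\ \ (\lambda\ne1),\qquad \sum f|\Delta v_\lambda|\le C\ \ (\lambda\in\Lambda),\qquad F(x,y)|v_1(y)-v_1(x)|\le C.\tag{2}$$

At a calm node $x$ and for fixed $s\in p\mathbb Z$, the following hold up to $o(1/f(x))$:

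$$v_\lambda(x+s)=\lambda^sv_\lambda(x)\ \ (\lambda\neq1),\qquad v_1(x+s)=v_1(x)+s\,w(x),\qquad \Delta T^sv_\lambda(x)=0\ \ (\lambda\in\Lambda).\tag{3}$$

By Lemma 5(3.), all but at most one of the numbers $w(x)$ and $v_\lambda(x)$, $\lambda\ne1$, are $o(1/f(x))$. Next we show that the linear term $w$ is not carried across long windows.

**Lemma 6.** *Contract the window of large fixed radius $K$ around a calm column. If $a$ and $b$ are border nodes on opposite sides, then $\lim f(a)\bar P(a,b)|w(b)|\le C/K$.*

*Proof.* Choose $|Q|+1$ columns of the window that are congruent modulo $p$ and at least $K/C$ apart. A traversal from $a$ to $b$ first arrives in two of these columns in the same state, say at $x$ and later at $y=x+s$. By the Markov property,
$$f(a)\bar P(a,b)\le\sum_{x,y}F(x,y)\Pr\nolimits_y(\text{the window is left at }b),$$
where the sum has boundedly many terms.

By Lemma 5(1.), $|w|$ is preserved in expectation in the limit. Hence the probability in the sum, multiplied by $|w(b)|$, is at most $|w(y)|+o(1/f(y))$. By (3) and (2),
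$$F(x,y)\,|s|\,|w(y)|=F(x,y)|v_1(y)-v_1(x)|+o(1)\le C+o(1).$$
The claim follows since $|s|\ge K/C$. ∎

## 4 Lines and forks

We place a visited node at the point
$$\pi(x)=(\xi,u)=\big(\mathrm{col}(x)/n,\ (\log f(x))/n\big).$$
For $\lambda\in\Lambda$, its *$\lambda$-level* is $h_\lambda(x)=\log f(x)+\mathrm{col}(x)\log\lambda$. A *$\lambda$-line* is a line $u+\xi\log\lambda=c$, and $c$ is its *intercept*.

### 4.1 Cut-off levels

We first show that $v_\lambda$ can be cut off at most levels without creating a noticeable error.

**Lemma 7.** *Let $\lambda\in\Lambda$, let $X$ be a set of visited nodes, and let $f|g|$ be uniformly bounded on $X$. Suppose that for each calm $x\in X$ the function $s\mapsto\lim f(x)\lambda^{-s}g(x+s)$ is affine on $p\mathbb Z$. Put*
$$A_g(H)=\sum_{x\in X}f(x)|g(x)|\,e^{-|h_\lambda(x)-H|}.$$
*Then, for every $\delta>0$, only $o(n)$ integers $H$ satisfy $A_g(H)>\delta$.*

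*Proof.* Fix a small $\eta>0$ and a large $K$. Write $\tilde g=\lambda^{-\mathrm{col}}g$, so that $f|g|=e^{h_\lambda}|\tilde g|$. Call $x\in X$ *heavy* if $f(x)|g(x)|\ge\eta$. By $(\ast)$, apart from $o(n)$ exceptional nodes $x\in X$, the function $\tilde g(x+s)$ is affine in $s\in p\mathbb Z\cap[-K,K]$ up to an error of $\eta e^{-h_\lambda(x)}/2$.

Divide the tape into blocks of $K$ columns. Consider the heavy non-exceptional nodes in one block with a given state and column modulo $p$. Let $\varphi$ be the affine approximation belonging to the one with the highest level. Then all of these nodes satisfy
$$h_\lambda=-\log|\varphi|+O(\log(1/\eta)).$$
Apart from two points next to its zero, $|\varphi|$ varies by a factor $O(K)$ on the block.

Consequently, only $O((n/K)\log(K/\eta))+o(n)$ integers are within $\log(1/\eta)$ of the level of a heavy node. The sum of $A_g(H)$ over all other integers is $O(\eta n)$, because each node contributes $O(\eta)$. So only $O(\eta n/\delta)$ of those have $A_g(H)>\delta$. Now let $K\to\infty$, and then $\eta\to0$. ∎

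Given $\lambda$ and $H$, let $S$ be the set of visited nodes with $h_\lambda>H$. For $\lambda\ne1$ define the *truncation* $v_\lambda^H=1_Sv_\lambda$.

For $\lambda=1$, split $S$ into connected components, ignoring the direction of edges, and choose a reference node in each. If $x\in S$ has the reference node $\bar x$, put $v_1^H(x)=v_1(x)-v_1(\bar x)$. Outside $S$ put $v_1^H=0$.

**Lemma 8 (Cut-off).** *For all $\lambda\in\Lambda$ and $c\in\mathbb R$ there is an $H$ with $\lim H/n=c$ and*
$$\sum f\,\big|\Delta v_\lambda^H-1_S\Delta v_\lambda\big|=o(1).$$
*For $\lambda=1$ this holds for every choice of reference nodes, and $\max|v_1^H|=o(e^{-H})$.*

*The first statement also holds with $g$ and $1_Sg$ in place of $v_\lambda$ and $v_\lambda^H$, whenever $g$ satisfies the assumptions of Lemma 7 on all visited nodes.*

*Proof.* We begin with the last statement, which by (2) and (3) includes the case $\lambda\ne1$. The error is at most the sum of $f(x)P(x,y)|g(y)|$ over the edges with exactly one end in $S$.

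Along every edge, $h_\lambda(y)\ge h_\lambda(x)-C$. So an edge leaving $S$ has $|h_\lambda(y)-H|\le C$. An edge entering $S$ has $f(x)\le Cf(y)e^{H-h_\lambda(y)}$. The error is therefore at most $CA_g(H)$, and Lemma 7 with a diagonal choice gives $H$.

Now consider $v_1$. Each of the finitely many possible moves $x\mapsto x'$ defines a function $g(x)=v_1(x')-v_1(x)$. By (2) and (3), it satisfies the assumptions of Lemma 7 on the visited nodes where this move is an edge. Let $A(H)$ be the sum of the resulting $A_g(H)$.

Summing differences along paths shows that $v_1$ varies by at most $e^{-H}A(H)$ on each component of $S$ together with its successors. The sum of $f(x)P(x,y)$ over edges with exactly one end in $S$ is at most $Ce^HB(H)$, where
$$B(H)=\sum_xe^{-|h_1(x)-H|}.$$
So the error is at most $CA(H)B(H)$.

Since $\sum_HB(H)\le Cn$, at least half of the integers in $[cn,(c+\delta)n]$ have $B(H)\le C/\delta$. By Lemma 7, one of these has $A(H)\le\delta^2$. A diagonal choice with $\delta\to0$ finishes the proof. ∎

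### 4.2 Bounding the number of forks

If $\sum f|\Delta g|$ is bounded, let $\nu[g]$ be the weak limit of the signed measures that put mass $f(x)\Delta g(x)$ at $\pi(x)$. Define $\bar\nu[g]$ likewise from the absolute values. In each direction, all but countably many lines are null for $\bar\nu[g]$, and we call such lines *generic*.

Write $\nu_\lambda=\nu[v_\lambda]$. Since $\Delta v=0$, we have $\sum_\lambda\nu_\lambda=0$. For a $\lambda$-line $\ell$, let $m_\ell(\xi)$ be the $\nu_\lambda$-measure of the part of $\ell$ with abscissa at most $\xi$. We say that $\ell$ is *active* at $\xi$ if $m_\ell(\xi)\ne0$. The *open strip* is the region $0<\xi<1$.

**Lemma 9.** *At each $\xi\in(0,1)$, at most $(4|Q|+6)|\Lambda|$ lines are active. In the open strip, every $\nu_\lambda$ is purely atomic.*

*Proof.* Fix $\lambda$, a generic abscissa $\xi$, and $j=\lfloor\xi n\rfloor$. As in (1), the sum
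$$\sum_{\mathrm{col}(x)\le j}f(x)\Delta v_\lambda^H(x)$$
telescopes. It depends only on the values of $v^H_\lambda$ at $2|Q|+3$ *ports*: the initial node, the terminal nodes, and the nodes in columns $j$ and $j+1$.

For $\lambda=1$, order the ports, and let the reference node of a component be its first port if it has one. As $H$ decreases, ports enter $S$ and their components merge. Hence the sum is a step function of $H$ with at most $4|Q|+6$ jumps.

By Lemma 8, applied at generic intercepts, the restriction of $\nu_\lambda$ to abscissae at most $\xi$ projects along $\lambda$-lines to a measure carried by at most $4|Q|+6$ intercepts. This proves the first claim for generic $\xi$. Right-continuity of $m_\ell$ extends it to all $\xi$.

Letting $\xi$ range over a countable dense set shows that, in the open strip, $\nu_\lambda$ is carried by countably many $\lambda$-lines. As $\nu_\lambda=-\sum_{\mu\ne\lambda}\nu_\mu$, it is also carried by countably many lines of other directions. It is therefore carried by a countable set. ∎

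**Lemma 10.** *For $s\in p\mathbb Z$, in the open strip, $\sum_\lambda\lambda^s\nu_\lambda=\nu[T^sv]\ge0$.*

*Proof.* The inequality is Lemma 4. Let $r=T^sv-\sum_\lambda\lambda^sv_\lambda$, set to $0$ near the ends. We have to show that $\nu[r]=0$ in the open strip.

Since $r=D_s-\sum_{\lambda\ne1}(\lambda^s-1)v_\lambda$, the product $f|r|$ is bounded. By (3), at a calm node $x$ we have $r(x+s')=s\,w(x)+o(1/f(x))$ for all $s'\in p\mathbb Z$. So Lemma 8 applies to $g=1_Sr$, with $S=\{h_1>H\}$.

Consider a region $\{\xi_1<\xi<\xi_2,\ u>c\}$ with generic sides. Choose calm columns with limits $\xi_1$ and $\xi_2$, and windows of radius $K$ around them. The $\nu[r]$-measure of the region is the limit of $\sum f\Delta g$, taken between the windows. Inside the windows, $\sum f|\Delta g|=o(1)$ by calmness and Lemma 8.

Contract both windows, and apply (1) to the function that equals $g$ between them and $0$ elsewhere. Up to $o(1)$, this expresses our sum by the terms $\pm f(a)\bar P(a,b)g(b)$, where $a$ and $b$ are on opposite sides of a window. By Lemma 6 their limits are at most $C_s/K$ in absolute value. Letting $K\to\infty$, the region has measure $0$. Such regions determine the measure. ∎

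A *fork* is a point of the open strip at which some $\nu_\lambda$ has an atom. The next proposition takes the place of bounded ambiguity.

**Proposition 11.** *The measures $\bar\nu[v_\lambda]$, $\lambda\in\Lambda$, are carried by a set $Z$ of at most $C$ points, all with $u\ge0$.*

*Proof.* At a fork, at least two of the $\nu_\lambda$ have atoms, since the atoms sum to zero. Letting $s\to\pm\infty$ in Lemma 10 shows that the atoms for the largest and the smallest such $\lambda$ are positive.

Suppose that $\nu_\lambda$ has a positive atom at abscissa $\xi$ on the $\lambda$-line $\ell$. Then $m_\ell(\xi)>0$ or $m_\ell(\xi-)<0$. Follow $\ell$ to the right in the first case and to the left in the second. Either $\ell$ stays active up to the side of the strip, or we meet a negative atom no later than where $m_\ell$ first loses its sign. At a negative atom, $\lambda$ is not extreme. So both a larger and a smaller rate have positive atoms there.

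Start at any fork $z$. Follow the largest rate, and switch to the largest rate again at each negative atom so found. Do the same with the smallest rates. Together this gives a polygonal chain with the following properties:

- Both ends lie on the sides of the strip, and $z$ is a vertex.
- It has at most $|\Lambda|$ segments, and their slopes are strictly monotone.
- The line of each segment is active throughout the interior of that segment.

Put $X_0=\{0,1\}$. Let $\mathcal L_k$ be the set of lines that are active throughout some one-sided neighbourhood of a point of $X_k$. Obtain $X_{k+1}$ from $X_k$ by adding the abscissae at which two lines of $\mathcal L_k$ cross. By Lemma 9, $|\mathcal L_k|\le C_k$.

Write the lines of the chain as $u=b_i+\kappa_i\xi$, and let $\xi_i$ be the abscissa of the vertex between segments $i$ and $i+1$. Then
$$b_i-b_{i+1}=(\kappa_{i+1}-\kappa_i)\,\xi_i.$$
Summing these equations and using monotonicity, lines $i$ and $i'>i+1$ cross at a convex combination of $\xi_i,\dots,\xi_{i'-1}$. Some segment strictly between $i$ and $i'$ meets this abscissa. So if lines $i$ and $i'$ belong to $\mathcal L_k$, then an intermediate line belongs to $\mathcal L_{k+1}$.

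The first and last lines are in $\mathcal L_0$, so all lines of the chain are in $\mathcal L_{|\Lambda|}$. Thus every fork is a crossing of two lines of $\mathcal L_{|\Lambda|}$, and there are at most $C$ forks.

Away from the ends, $|\Delta v_\lambda|$ is bounded by a fixed nonnegative combination of functions $\Delta T^sv$. By Lemmas 9 and 10, $\bar\nu[v_\lambda]$ is therefore carried by the forks in the open strip.

It remains to consider the sides. Let $x$ lie in the first $\eta n$ columns. Splitting the run into excursions, $f(x)$ is a linear combination of $1$ and the values of $f$ in the next column. Its nonzero coefficients lie between $e^{-C\eta n}$ and $e^{C\eta n}$. So the heights of all these nodes are within $C\eta$ of $|Q|+1$ values. Letting $\eta\to0$, the side $\xi=0$ contributes at most $|Q|+1$ points. The same holds for $\xi=1$.

Finally, there is no mass at $u<0$, because $\Delta v_\lambda$ is bounded and there are only $O(n)$ nodes. ∎

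## 5 Regularity

We now dilate the finite configuration $Z$.

**Theorem 12.** *For every unary 2NPFA and every $\delta>0$ there is an $N_0\ge1$ such that $|\mathrm{val}(n+N_0)-\mathrm{val}(n)|\le\delta$ for all sufficiently large $n$.*

*Proof.* **The period.** Add $(0,0)$ and $(1,0)$ to $Z$, and let $0=\xi_0<\dots<\xi_m=1$ be the abscissae of its points. Consider the linear system in unknowns $\tau_0,\dots,\tau_m$ and $U_z$, $z\in Z$, that consists of $\tau_0=0$, $\tau_m=1$, $U_{(0,0)}=0$, and the equations
$$U_z+\tau_i\log\lambda=U_{z'}+\tau_{i'}\log\lambda$$
whenever $z$ and $z'$, with abscissae $\xi_i$ and $\xi_{i'}$, lie on a common $\lambda$-line.

The coordinates of the points solve this system. By Proposition 11, only finitely many systems arise over all ultrafilters. Fix one solution of each.

Let $0<\varepsilon\le1/4$ be small. By Dirichlet's approximation theorem, there is a positive multiple $N_0$ of $pp_0$ such that $N_0\tau_i$ is within $\varepsilon$ of a multiple of $pp_0$ for all the fixed solutions. For $N=\pm N_0$ we will prove

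$$\lim\mathrm{val}(n+N)\ge\lim\mathrm{val}(n)-C\varepsilon.\tag{4}$$

Here $C$ depends neither on $N$ nor on the ultrafilter. Every infinite set of lengths belongs to some non-principal ultrafilter, so (4) gives the theorem once $C\varepsilon<\delta$.

**The new strategy.** Let $s_i$ be the multiple of $pp_0$ nearest to $N\tau_i$. Then $s_0=0$ and $s_m=N$. For each $i<m$, choose three calm columns with distinct limits in $(\xi_i,\xi_{i+1})$. We call the outer two *seams*. At the middle one, change the length by $s_{i+1}-s_i$, using Lemma 3 with $d=p$. This gives a strategy for length $n+N$.

Contract a window of large radius $K$ around each middle column. We identify the remaining nodes with their originals, and write $P'$, $f'$ and $\Delta'$ for the resulting chain. By Lemma 3, $f'\le C_Nf$ and $P'\le C_N\bar P$, where $C_N$ is independent of $K$.

**A test function.** For each $\lambda$, choose a step function $\psi_\lambda$ of the level $h_\lambda$ with the following properties:

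- If $z\in Z$ has abscissa $\xi_i$, then $\psi_\lambda=\exp(-N(U_z+\tau_i\log\lambda))$ whenever $h_\lambda/n$ is near the intercept of the $\lambda$-line through $z$. The linear system makes this consistent.
- The jumps are at levels $H$ given by Lemma 8. Their limits $\lim H/n$ avoid the countably many numbers $\lim h_\lambda(x)/n$ with $x$ at a fixed offset from a chosen column.
- The function $\psi_1$ starts with the value $1$, and its jumps have $\lim H/n>0$.

Let $Y_\lambda$ be $v_\lambda$ times the initial value of $\psi_\lambda$, plus the truncations $v^H_\lambda$ times the corresponding jumps. By Lemma 8,

$$\sum f\,|\Delta Y_\lambda-\psi_\lambda\Delta v_\lambda|=o(1).\tag{5}$$

Let $a$ be a visited node at a fixed offset from a chosen column, and let $y$ be reachable from $a$ by a path of fixed length. Then, up to $o(1/f(a))$,

$$Y_\lambda(y)=\psi_\lambda(a)v_\lambda(y)\ \ (\lambda\ne1),\qquad Y_1(y)-Y_1(a)=\psi_1(a)\big(v_1(y)-v_1(a)\big).\tag{6}$$

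For the first identity, either $f(y)/f(a)$ is bounded and $\psi_\lambda(y)=\psi_\lambda(a)$, or $v_\lambda(y)=o(1/f(a))$ by (2). For the second, a truncation below the level of $a$ has $a$ and $y$ in the same component. A truncation above that level is $o(e^{-H})$, and hence $o(1/f(a))$.

Assign an exponent $E$ to each column outside the windows. It is $N\tau_i$ from the seam before $\xi_i$ to the seam after $\xi_i$, with the end of the tape replacing a missing seam. It is $s_i$ from these seams to the adjacent windows. Define
$$Y=\sum_{\lambda\in\Lambda}\lambda^{E}\,Y_\lambda,\qquad R=\sum f'|\Delta'Y| .$$
In column $0$ we have $Y=v+o(1)$. By (1), the new strategy therefore accepts with probability at least $\mathrm{val}(n)-R-o(1)$. We bound $R$ in three parts.

**Away from windows and seams.** By (5), we may replace $\Delta'Y$ by $\sum_\lambda\lambda^E\psi_\lambda\Delta v_\lambda$. Near a point $z\in Z$, all coefficients $\lambda^E\psi_\lambda$ equal $e^{-NU_z}$, so the expression is $e^{-NU_z}\Delta v=0$. Elsewhere $\sum f|\Delta v_\lambda|=o(1)$ by Proposition 11. This part contributes $o(1)$.

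**At a window.** Let $a$ be a visited border node of a window whose length was changed by $t$. By symmetry, assume that $a$ is on the left, and number the new columns so that the left border keeps its position.

A new node reachable from $a$ has the form $x+s$, where $s\in p\mathbb Z$ and $x$ is its original. By Lemma 3, $x$ is reachable from $a$, so $f(a)=O(f(x))$. One step from $x+s$ changes $v_\lambda$ in expectation by $-\Delta T^sv_\lambda(x)$, which is $o(1/f(a))$ by (3).

For fixed $K$ and $N$, the expected time in the window is bounded. A right border node $b$ now lies at $b+t$. So (3) gives, up to $o(1/f(a))$,
$$v_\lambda(a)=\sum_{b\text{ left}}P'(a,b)v_\lambda(b)+\lambda^t\sum_{b\text{ right}}P'(a,b)v_\lambda(b)\qquad(\lambda\ne1),$$
$$v_1(a)=\sum_bP'(a,b)v_1(b)+t\sum_{b\text{ right}}P'(a,b)w(b).$$

The exponent $E$ changes by exactly $t$ across the window. By (6), only the term with $w$ survives in $\Delta'Y(a)$. By Lemma 6, the windows contribute at most $C_N/K+o(1)$.

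**At a seam.** Here $E$ changes by at most $\varepsilon$. The additional contribution is at most
$$C\varepsilon\sum_{x}\sum_{\lambda\ne1}f'(x)\lambda^{E}|Y_\lambda(x)|,$$
where $x$ ranges over the two columns between which $E$ changes. This is $O(1)$ by (2), so $\lim R$ is finite. We need a bound on its terms that does not depend on $N$.

If $\lim f(x)v_\lambda(x)=0$, the term is $o(1)$. Otherwise take $y$ and $y+d$ from Lemma 5(2.). At $y$, the function $w$ and all $v_\mu$ with $\mu\notin\{1,\lambda\}$ are $o(1/f(x))$, while $|v_\lambda(y)|\ge(1-o(1))|v_\lambda(x)|$. Since $|d|\ge1$ and $\varepsilon\le1/4$, equations (3) and (6) give
$$|Y(y+d)-Y(y)|\ge\lambda^E|Y_\lambda(x)|/C .$$

The path from $x$ through $y$ to $y+d$ has length at most $C$ and avoids the windows. Lemma 2, applied to $Y$ in the new chain, now yields
$$f'(x)\lambda^E|Y_\lambda(x)|\le C(1+R).$$

There are at most $C$ seams, so altogether
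$$\lim R\le C_N/K+C\varepsilon\,(1+\lim R).$$
For $C\varepsilon\le1/2$ this gives $\lim R\le2C_N/K+2C\varepsilon$. Letting $K\to\infty$ proves (4). ∎

This answers the question from [3].

**Corollary 13.** *The unary languages accepted by 2NPFA with bounded error are exactly the regular unary languages.*

*Proof.* Apply Theorem 12 with $\delta<\beta-\alpha$. For all large $n$, the words $a^n$ and $a^{n+N_0}$ are either both accepted or both rejected. So the language is ultimately periodic. Conversely, a deterministic finite automaton is a 2NPFA. ∎

Theorem 12 cannot be strengthened to convergence along arithmetic progressions.

**Example 14.** In each round, Merlin moves the head to a cell $j$ of his choice. The automaton then picks one of three experiments uniformly. They succeed with probabilities $3^{-j}2^{-n}$, $4^{-n}$ and $9^{-j}$, which are obtained by tossing coins on the way to the left end and during one sweep. Success of the first experiment leads to acceptance, and success of the others to rejection. Failure starts a new round. Then
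$$\mathrm{val}(n)=\max_j\big(1+3^j2^{-n}+3^{-j}2^{n}\big)^{-1}.$$
For large $n$ this is a continuous, strictly decreasing function of the distance from $n\log_32$ to the nearest integer. Since $\log_32$ is irrational, it has no limit along any arithmetic progression.

## 6 Conclusion

Over one letter, nondeterminism and public coins together give two-way finite automata no expressive power beyond regularity under bounded error. As for finitely ambiguous probabilistic automata, the reason is that the acceptance probability depends on a bounded amount of branching. Here that bound is a consequence of optimality.

Our proof does not bound the length from which the language is periodic, so the size of an equivalent deterministic automaton remains open. It also does not cover automata with additional universal states, for which the inequality $\Delta T^sv\ge0$ can fail.

## A Proofs for the preliminaries

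### A.1 Proof for Lemma 1

It suffices to change one row, say that of $x$. The number $f(x)$ is the probability of hitting $x$, divided by the probability of never returning from $x$. The first does not depend on the row, and the second is a nonnegative linear form in it. So $f(x)$ changes by a factor of at most $\kappa$.

For $y\ne x$, the number $f(y)$ is the expected number of visits to $y$ before $x$ is hit, plus $f(x)$ times the expected number of visits per excursion from $x$. The last quantity is again a nonnegative linear form in the row. So $f(y)$ changes by a factor of at most $\kappa^2$. ∎

### A.2 Proof for Lemma 2

Observe the chain only at $x_0$, $x$, $y$ and the terminal nodes. This preserves $f$ at these nodes. It does not increase $\sum f|\Delta g|$, because the new $\Delta g$ is the expected sum of the old one along an excursion. In the observed chain, $F(x,y)=f(x)P(x,y)$.

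Let $\varphi=|g-g(x)|$. By (1), $\sum f(P\varphi-\varphi)\le B$. By convexity, every summand is at least $-f|\Delta g|$. The summand at $x$ is at least $F(x,y)|g(y)-g(x)|$, and the claim follows. ∎

### A.3 Proof for Lemma 3

On a window, $\sigma$ is a word whose letters assign an action to each state. The *type* of such a word records, for each side and state of entry, the possible sides and states of exit. Types form a finite monoid $\mathcal M$ under concatenation. Reachability in either direction between border nodes and the nodes of a column depends only on the letter of that column and the types of the words to its left and right.

Put $k=|\mathcal M|^2$ and $p_0=k!$. Among $k+1$ cut points spaced $d$ apart, two have the same prefix type and the same suffix type. Deleting or repeating the block between them preserves the type of the whole word. It also leaves every column with the same left and right types as its original.

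The length of such a block is $id$ for some $i\le k$, so it divides $t$. If $W$ is large enough, there are $|t|$ disjoint blocks of this kind with the same length. Delete or repeat $|t|/(id)$ of them. This proves (1.), and shows that the new window can be left from each of its nodes.

After contraction, the old and new chains differ in at most $2|Q|$ rows. These rows have the same positive entries, each at least $\rho^{|Q|(W+|t|)+1}$. So the new chain is absorbing, and Lemma 1 bounds the change in visit counts. For the entries $\bar P(a,b)$ of a larger window, apply Lemma 1 to a single excursion from $a$, regarding its possible endpoints as terminal nodes. ∎
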